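\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A Quadratic Twist of Rank Four]
{A Quadratic Twist of Rank Four over $\Q(t)$ and an Application to Rank Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the elliptic curve $y^2=x^3+45x-18$. We give an explicit polynomial $g\in\Z[t]$ of degree $24$ such that the quadratic twist of $E$ by $g$ has rank four over $\Q(t)$. Thus the Jacobian of the hyperelliptic curve $w^2=g(t)$ has $E^4$ as an isogeny factor over $\Q$. This solves a problem posed by Rubin and Silverberg in 2001; the largest rank previously known for such a twist was three. As an application, we show that $E$ has $\gg X^{1/12}/(\log X)^2$ twists of rank at least four by square-free integers of absolute value less than $X$. We also obtain a twist of rank at least five over $K(t)$ for every field $K$ of characteristic zero in which $-1$ is a sum of two squares.
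\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E:y^2=f(x)$ be an elliptic curve over $\Q$. For a non-zero element $d$ of a field containing $\Q$, we write $E^d$ for the quadratic twist $dy^2=f(x)$. For $r\geq0$, put
\[
N_r(E,X):=\#\{D\in\Z\mid D\text{ is square-free},\ |D|<X,\ \rank E^D(\Q)\geq r\}.
\]
A standard way to bound $N_r(E,X)$ from below is to find a polynomial $g\in\Q[t]$ for which $E^g(\Q(t))$ has large rank, and then to specialize $t$. Gouv\^ea--Mazur \cite{GM91} used the twist by $f(t)$, which has rank one. Mestre \cite{Mes92} constructed a twist of rank at least two over $\Q(t)$ whenever $j(E)\neq0,1728$. Stewart--Top \cite[Theorem 6]{ST95} reached rank three for a special family of curves, and further families of rank three were given by Mestre \cite{Mes98} and Rubin--Silverberg \cite[\S4]{RS01}.

For $g$ square-free and non-constant, the rank of $E^g(\Q(t))$ is the multiplicity of $E$ in the Jacobian of $w^2=g(t)$. Rubin--Silverberg \cite[Problem 6.1]{RS01} asked for a curve of this form whose Jacobian is isogenous over $\Q$ to $E^r\times B$ with $r\geq4$, for some elliptic curve $E$ and some abelian variety $B$. In this paper, we construct such a curve.

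\begin{thm}[Theorem \ref{thm:rank_four}]\label{main:rank_four}
Let $E_1$ be the elliptic curve $y^2=x^3+45x-18$, and put
\begin{equation}\label{eq:g}
g(t):=5\Bigl((t^4+10t^2+1)^3(3t^4-2t^2+3)^3+1125\,(t^2+1)^4(t^4-6t^2+1)^4\Bigr).
\end{equation}
Then $g$ is square-free of degree $24$ and
\[
\rank E_1^{g}(\Q(t))=4.
\]
In particular, the Jacobian of the genus $11$ curve $w^2=g(t)$ is isogenous over $\Q$ to the product of four copies of $E_1$ and an abelian variety of dimension $7$.
\end{thm}

Combining Theorem \ref{main:rank_four} with the counting theorem of Stewart--Top, we obtain the following bound. The implied constant depends only on the curve.

\begin{cor}[Corollary \ref{cor:count}]\label{main:count}
Let $E$ be an elliptic curve over $\Q$ that is isogenous over $\Q$ to a quadratic twist of $E_1$. Then, for all sufficiently large $X$,
\[
N_4(E,X)\gg\frac{X^{1/12}}{(\log X)^2}.
\]
\end{cor}

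Elliptic curves over $\Q$ with infinitely many twists of rank at least four were announced by Mestre \cite{Mes98}, and further families were constructed by Rubin--Silverberg \cite{RS07}. The twists in \cite{RS07} are parametrized by the rational points of a curve of genus one, and these points are too sparse to give a positive power of $X$. As far as we know, no bound $N_4(E,X)\gg X^{\delta}$ with $\delta>0$ had been proved unconditionally for any $E$. Assuming the parity conjecture, such a bound is obtained for other curves in \cite[\S5]{RS01}, starting from twists of rank three.

We deduce the lower bound in Theorem \ref{main:rank_four} from a criterion that holds over any field $K$ of characteristic zero. For $\kappa\in K\setminus\{0,27/4\}$, consider the elliptic curves
\begin{equation}\label{eq:two_curves}
A_\kappa:\ y^2=x^3-\kappa x+\kappa,\qquad
B_\kappa:\ y^2=(x+1)^3-\kappa x^2.
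\end{equation}

\begin{thm}[Theorem \ref{thm:criterion}]\label{main:criterion}
Let $c\in K^\times$ be a sum of two squares in $K$, and assume that $B_\kappa$ is isogenous over $K$ to the twist $A_\kappa^c$. Then there is a square-free polynomial $h\in K[t]$ of degree $24$ such that $B_\kappa^h(K(t))$ has rank at least four. If moreover $-c$ is a square in $K$, then the rank is at least five.
\end{thm}

Mestre's twist of rank two of $A_\kappa$ is built from the sextic
\[
F_\kappa(\lambda)=(\lambda^2-\lambda+1)^3-\kappa\lambda^2(\lambda-1)^2.
\]
To prove Theorem \ref{main:criterion}, we use that the same sextic also gives a twist of rank two of $B_\kappa$. If the two curves are isogenous up to a twist by $c$, then the two pairs of points lie on a single twist over the function field of the conic $\alpha^2+\beta^2=c$.

The difficulty over $\Q$ is to find a value of $\kappa$ for which the isogeny exists and the conic has a rational point. For instance, $\kappa=9$ gives an isomorphism with $c=-1$, and then the conic has no real point. We take $\kappa=-1125/4$, for which there is an isogeny of degree $7$ with $c=2$. The value $\kappa=9$ gives the following result over larger fields.

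\begin{cor}[Corollary \ref{cor:five}]\label{main:five}
Let $K$ be a field of characteristic zero in which $-1$ is a sum of two squares, for example $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$. Then the curve $y^2=x^3-9x+9$ has a twist by a square-free polynomial of degree $24$ whose rank over $K(t)$ is at least five.
\end{cor}

\begin{rem}
The following parts of the construction come from earlier work.
\begin{enumerate}
\item The points on twists of $A_\kappa$ are those of Mestre \cite{Mes92}. For $A_\kappa$, his polynomial, as written in \cite[Theorem 3.7]{RS01}, is $\kappa^4(1+u^2)F_\kappa(-u^2)$. A related curve of genus five was studied by Xarles \cite{Xar13}.
\item The curve $w^2=F_\kappa(\lambda)$ has genus two and a dihedral group of automorphisms of order $12$. The splitting of its Jacobian is classical; see \cite{CQ07}. For twists of rank two attached to isogenies of odd degree, see \cite[Proposition 4]{HLP00} and \cite[Theorem 3.1]{RS01}.
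\item The method of merging several twists over a multiquadratic extension of genus zero is due to Mestre and Rubin--Silverberg \cite[\S2]{RS01}. Kuwata \cite{Kuw05} looked for isogenies between the factors of a family of split Jacobians of dimension three, and obtained twists of rank three in this way.
\end{enumerate}
What is new here is the combination of (1) and (2), together with the value of $\kappa$ that makes it work over $\Q$. Our examples over $\Q$ form a single isogeny class up to twist. We do not address the alternative question in \cite[Problem 6.1]{RS01}, which asks for $r=3$ and $\dim B\leq1$.
\end{rem}

\subsection*{Organization of the paper}
In \S\ref{sec:criterion}, we construct points on twists of $A_\kappa$ and $B_\kappa$ and prove their independence using invariant differentials. In \S\ref{sec:rational}, we construct the isogeny of degree $7$ and prove Theorem \ref{main:rank_four} and Corollary \ref{main:count}. In \S\ref{sec:examples}, we write the points in terms of $t$. Every computation needed for the proofs can be checked by hand.

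\section{A criterion for twists of rank four}\label{sec:criterion}

In this section, we prove Theorem \ref{main:criterion}. Throughout, $K$ is a field of characteristic zero. In an equation $y^2=f(x)$ of an elliptic curve, $f$ is a separable cubic, which need not be monic.

\subsection{Points and differentials}
Let $L$ be a function field in one variable over $K$, let $D\in L^\times$, and let $E:y^2=f(x)$ be an elliptic curve over $K$.

\begin{dfn}
We define $\delta:E^D(L)\to\Omega_{L/K}$ by $\delta(P):=0$ if $2P=O$, and by
\[
\delta(P):=\frac{dx}{y}
\]
for any other point $P=(x,y)$.
\end{dfn}

\begin{lem}\label{lem:delta}
The map $\delta$ is a homomorphism. An isogeny $\iota:E\to E'$ over $K$ induces a homomorphism $\iota:E^D(L)\to E'^D(L)$, and there is $u\in K^\times$ such that $\delta(\iota P)=u\,\delta(P)$ for all $P\in E^D(L)$.
\end{lem}

\begin{proof}
The map $P=(x,y)\mapsto\widetilde P:=(x,\sqrt D\,y)$ embeds the group $E^D(L)$ in $E(L(\sqrt D))$. Regard $\widetilde P$ as a morphism to $E$ from the curve with function field $L(\sqrt D)$. If $\omega_E=dx/y$ is the invariant differential on $E$, then
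\[
\delta(P)=\sqrt D\cdot\widetilde P^*\omega_E.
\]
This also holds when $2P=O$, since $\widetilde P$ is then constant. The invariance of $\omega_E$ gives $(\widetilde P+\widetilde Q)^*\omega_E=\widetilde P^*\omega_E+\widetilde Q^*\omega_E$, which proves the first assertion.

An isogeny commutes with $[-1]$, and hence induces a map of the twists. Since $K$ has characteristic zero, $\iota^*\omega_{E'}=u\,\omega_E$ for some $u\in K^\times$. This proves the second assertion.
\end{proof}

\subsection{Two cubics and a sextic}
Fix $\kappa\in K\setminus\{0,27/4\}$ and put
\[
p(x):=x^3-\kappa x+\kappa,\qquad q(x):=(x+1)^3-\kappa x^2.
\]
We have
\begin{equation}\label{eq:pq}
q(x)=x^3\,p\Bigl(\frac{x+1}{x}\Bigr),
\end{equation}
and both cubics have discriminant $\kappa^2(4\kappa-27)\neq0$. Thus \eqref{eq:two_curves} defines elliptic curves. For an indeterminate $\lambda$, put
\[
v:=\lambda^2-\lambda,\qquad N:=v+1,\qquad F=F_\kappa(\lambda):=q(v)=N^3-\kappa v^2.
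\]

\begin{lem}\label{lem:identities}
The monic sextic $F$ is square-free, satisfies $F(0)=F(1)=1$, and has the symmetries
\begin{equation}\label{eq:symmetry}
F(1-\lambda)=F(\lambda),\qquad \lambda^6F(1/\lambda)=F(\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:values}
q\Bigl(\frac{1-\lambda}{\lambda^2}\Bigr)=\frac{F}{\lambda^6},
\qquad
p\Bigl(\frac Ne\Bigr)=\frac{F}{e^3}\quad\text{for }e\in\{\lambda,\ 1-\lambda,\ v\}.
\end{equation}
\end{lem}

\begin{proof}
The only finite critical value of $\lambda\mapsto\lambda^2-\lambda$ is $-1/4$. Since $q$ is separable and $q(-1/4)=(27-4\kappa)/64\neq0$, the polynomial $F$ is square-free. Also $F(0)=F(1)=q(0)=1$.

The substitution $\lambda\mapsto1-\lambda$ fixes $v$. The substitution $\lambda\mapsto1/\lambda$ sends $N$ to $N/\lambda^2$ and $v$ to $(1-\lambda)/\lambda^2=-v/\lambda^3$. This gives \eqref{eq:symmetry} and the first identity in \eqref{eq:values}.

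For $e=\lambda,\ 1-\lambda,\ v$, the difference $N-e$ equals $(\lambda-1)^2,\ \lambda^2,\ 1$, respectively. Hence $e^2(N-e)=v^2$ in each case, and
\[
e^3p(N/e)=N^3-\kappa e^2(N-e)=F.\qedhere
\]
\end{proof}

\subsection{A proof of the criterion}
For $c\in K^\times$, let $L_c=K(\alpha,\beta)$ be the function field of the conic $\alpha^2+\beta^2=c$. We embed $K(\lambda)$ in $L_c$ by $\lambda=\alpha^2/c$, so that
\begin{equation}\label{eq:conic}
\alpha^2=c\lambda,\qquad \beta^2=c(1-\lambda).
\end{equation}
Then $L_c/K(\lambda)$ is biquadratic with basis $1,\alpha,\beta,\alpha\beta$. It has ramification index $2$ above $\lambda=0,1,\infty$ and is unramified elsewhere.

\begin{prop}\label{prop:points}
Assume that there is an isogeny $\iota:A_\kappa^c\to B_\kappa$ over $K$. Then $B_\kappa^F(L_c)$ has rank at least four. If $-c$ is a square in $K$, then it has rank at least five.
\end{prop}

\begin{proof}
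By Lemma \ref{lem:identities}, the curve $B_\kappa^F:Fy^2=q(x)$ has the points
\[
Q_1:=(v,\,1),\qquad Q_2:=\Bigl(\frac{1-\lambda}{\lambda^2},\,\frac1{\lambda^3}\Bigr).
\]
The twist of $A_\kappa^c$ by $F$ is the curve $cFy^2=p(x)$. By \eqref{eq:values} and \eqref{eq:conic}, it has the $L_c$-rational points
\[
P_1:=\Bigl(\frac N\lambda,\,\frac1{\lambda\alpha}\Bigr),\qquad
P_2:=\Bigl(\frac N{1-\lambda},\,\frac1{(1-\lambda)\beta}\Bigr).
\]
Differentiating the first coordinates, we find
\begin{align*}
\delta(Q_1)&=(2\lambda-1)\,d\lambda, &
\delta(Q_2)&=(\lambda-2)\,d\lambda,\\
\delta(P_1)&=\frac{\lambda^2-1}{\lambda}\,\alpha\,d\lambda, &
\delta(P_2)&=\frac{\lambda(\lambda-2)}{\lambda-1}\,\beta\,d\lambda.
\end{align*}
The elements $1,\alpha,\beta$ are linearly independent over $K(\lambda)$, and $2\lambda-1$ and $\lambda-2$ are linearly independent over $K$. Hence these four differentials are linearly independent over $K$. By Lemma \ref{lem:delta}, the points $Q_1,Q_2,\iota P_1,\iota P_2$ of $B_\kappa^F(L_c)$ are linearly independent over $\Z$.

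Suppose that $-c=s^2$ with $s\in K$, and put $\gamma:=\alpha\beta/s$. Then $\gamma^2=cv$, so \eqref{eq:values} gives a further point
\[
P_3:=\Bigl(\frac Nv,\,\frac1{v\gamma}\Bigr)
\]
on $cFy^2=p(x)$. Its differential $\delta(P_3)=-(2\lambda-1)v^{-1}\gamma\,d\lambda$ is a non-zero element of $K(\lambda)\,\alpha\beta\,d\lambda$. It is therefore independent of the four differentials above, and $\iota P_3$ is a fifth independent point.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $c\in K^\times$ be a sum of two squares in $K$, and assume that $B_\kappa$ is isogenous over $K$ to $A_\kappa^c$. Then there is a square-free polynomial $h\in K[t]$ of degree $24$ such that $B_\kappa^h(K(t))$ has rank at least four. If moreover $-c$ is a square in $K$, then the rank is at least five.
\end{thm}

\begin{proof}
The conic has a $K$-rational point, so $L_c=K(t)$ for some $t$. By Lemma \ref{lem:identities}, the six roots of $F$ are distinct and are not branch points of $L_c/K(\lambda)$. Hence $F$ has exactly $24$ geometric zeros on the conic, all simple, and its poles have order $12$. Since $K$ is infinite, we may choose $t$ so that $t=\infty$ is not a zero of $F$. Then $F$ is the product of a square in $K(t)^\times$ and a square-free polynomial $h$ of degree $24$. Thus $B_\kappa^F\cong B_\kappa^h$ over $K(t)$, and Proposition \ref{prop:points} applies.
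\end{proof}

\begin{cor}\label{cor:five}
If $-1$ is a sum of two squares in $K$, then $A_9:y^2=x^3-9x+9$ has a twist by a square-free polynomial of degree $24$ whose rank over $K(t)$ is at least five.
\end{cor}

\begin{proof}
For $\kappa=9$, we have
\[
q(2-x)=(3-x)^3-9(2-x)^2=-(x^3-9x+9).
\]
Hence $B_9$ is isomorphic to the twist of $A_9$ by $-1$. We apply Theorem \ref{thm:criterion} with $c=-1$, and note that $B_9^h\cong A_9^{-h}$.
\end{proof}

\section{A twist of rank four over $\Q(t)$}\label{sec:rational}

In this section, we take $K=\Q$ and $\kappa=-1125/4$. We put
\[
f_1(x):=x^3+45x-18,\qquad f_2(x):=x^3-17235x+870894,
\]
and we let $E_i$ be the curve $y^2=f_i(x)$ for $i=1,2$.

\subsection{An isogeny of degree seven}
We use V\'elu's formulae \cite{Vel71} in the following form. Let $C$ be a Galois-stable subgroup of odd order of an elliptic curve $y^2=x^3+ax+b$ over $\Q$. Let $\theta$ run over the $x$-coordinates of the non-zero points of $C$, each value being taken once. Then there is an isogeny over $\Q$ with kernel $C$ onto the curve
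\begin{equation}\label{eq:velu}
y^2=x^3+(a-5U)x+(b-7V),
\end{equation}
where
\[
U:=\sum_\theta(6\theta^2+2a),\qquad V:=\sum_\theta(10\theta^3+6a\theta+4b).
\]

\begin{lem}\label{lem:seven}
There is an isogeny $E_1\to E_2$ of degree $7$ defined over $\Q$.
\end{lem}

\begin{proof}
Put $\psi(x):=x^3+27x^2+99x+9$. This cubic is irreducible over $\Q$, because $\psi(4x-9)=64(x^3-9x+9)$ has no rational root. We have
\begin{gather}
f_1(x)=\psi(x)-27(x+1)^2,\label{eq:line}\\
(x+1)^3\,\psi\Bigl(-\frac{5x+21}{x+1}\Bigr)=64\,\psi(x).\label{eq:moebius}
\end{gather}
Let $\theta$ be a root of $\psi$. By \eqref{eq:moebius}, $\theta':=-(5\theta+21)/(\theta+1)$ is also a root, and $\theta'\neq\theta$ since $\theta$ has degree three. Thus $\Q(\theta)/\Q$ is cyclic of degree three. Let $\sigma$ be the automorphism of $\Q(\theta,\sqrt{-3})$ that sends $\theta$ to $\theta'$ and fixes $\sqrt{-3}$.

By \eqref{eq:line}, the line $y=3\sqrt{-3}\,(x+1)$ meets $E_1$ in the three distinct points $P,\sigma P,\sigma^2P$, where $P:=(\theta,\,3\sqrt{-3}\,(\theta+1))$. Hence
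\begin{equation}\label{eq:trace}
P+\sigma P+\sigma^2P=O.
\end{equation}
Since $\theta^4=630\theta^2+2664\theta+243$, the duplication formula gives
\[
x(2P)=\frac{\theta^4-90\theta^2+144\theta+2025}{4f_1(\theta)}
=\frac{108(5\theta+21)(\theta+1)}{-108(\theta+1)^2}=\theta'.
\]
It follows that $\sigma P=\pm2P$. If $\sigma P=-2P$, then \eqref{eq:trace} gives $3P=O$, and so $x(2P)=x(P)$, which is false. Thus $\sigma P=2P$, and \eqref{eq:trace} gives $7P=O$.

The non-zero points of $\langle P\rangle$ are $\pm P,\pm\sigma P,\pm\sigma^2P$. They are exactly the points of $E_1$ whose $x$-coordinate is a root of $\psi$, so $\langle P\rangle$ is Galois-stable. The first three power sums of the roots of $\psi$ are $-27$, $531$ and $-11691$. Therefore
\begin{align*}
U&=6\cdot531+6\cdot45=3456,\\
V&=-10\cdot11691-270\cdot27-12\cdot18=-124416.
\end{align*}
Since $45-5U=-17235$ and $-18-7V=870894$, the curve \eqref{eq:velu} is $E_2$.
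\end{proof}

\begin{prop}\label{prop:isogeny}
For $\kappa=-1125/4$ and $c=2$, the curves $A_\kappa^c$ and $B_\kappa$ are isomorphic over $\Q$ to the twists by $5$ of $E_1$ and $E_2$, respectively. In particular, they are isogenous over $\Q$.
\end{prop}

\begin{proof}
Expanding both sides, we have
\begin{equation}\label{eq:models}
8\,p(x)=125\,f_1\Bigl(\frac{2x}5\Bigr),\qquad
64\,q(x)=125\,f_2\Bigl(\frac{4x+379}5\Bigr).
\end{equation}
Hence the equations $2y^2=p(x)$ and $y^2=q(x)$ can be written as
\[
5\Bigl(\frac{4y}{25}\Bigr)^2=f_1\Bigl(\frac{2x}5\Bigr)
\qquad\text{and}\qquad
5\Bigl(\frac{8y}{25}\Bigr)^2=f_2\Bigl(\frac{4x+379}5\Bigr),
\]
respectively. The last assertion follows from Lemma \ref{lem:seven}.
\end{proof}

\begin{rem}
We explain the choice of $\kappa$; this is not needed in the proofs. The points of $B_\kappa$ with $x=-1$ have order three. So the hypothesis of Theorem \ref{thm:criterion} forces $A_\kappa$ to admit a rational isogeny of degree $3$, and it is natural to test curves that admit an isogeny of another prime degree as well. The curve $E_1$ has conductor $162$ and the point $(3,12)$ of order three. By Lemma \ref{lem:seven}, it gives a non-cuspidal rational point of $X_0(21)$. Equating $j(A_\kappa)=6912\kappa/(4\kappa-27)$ with $j(E_1)=3375/2$ gives $\kappa=-1125/4$.
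\end{rem}

\subsection{An upper bound for the rank}
We next show that the rank in Proposition \ref{prop:points} is exactly four in our case. This subsection is not needed for the lower bound on the rank or for Corollary \ref{main:count}. We use three known facts.

\begin{enumerate}
\item[(a)] If $E$ is an elliptic curve over a field $k$ of characteristic zero and $e\in k^\times$ is not a square, then $\rank E(k(\sqrt e))=\rank E(k)+\rank E^e(k)$; see \cite[Lemma 2.1]{RS01}.
\item[(b)] Let $E$ be an elliptic curve over $\Q$, let $h\in\Q[u]$ be square-free and non-constant, and let $C_h$ be the smooth projective model of $w^2=h(u)$. Then
\[
\rank E^h(\Q(u))=\rank\Hom_\Q(\Jac(C_h),E);
\]
see \cite[\S4]{ST95} and \cite[Remark 2.12]{RS01}. As $\End_\Q(E)=\Z$, this number is the multiplicity of $E$ in $\Jac(C_h)$ up to isogeny over $\Q$.
\item[(c)] Let $\ell$ be an odd prime and let $h\in\F_\ell[u]$ be square-free of degree five. Write $h^{(\ell-1)/2}=\sum_kc_ku^k$ and $W:=(c_{\ell i-j})_{1\leq i,j\leq2}$. Then the characteristic polynomial of Frobenius on the Jacobian of $w^2=h(u)$ is congruent to $T^2\det(T-W)$ modulo $\ell$; see \cite{Man61} and \cite{Yui78}.
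\end{enumerate}

\begin{lem}\label{lem:mod7}
Let $\varepsilon\in\{2,-1\}$. The twist of $B_\kappa$ by $\varepsilon vF$ has rank one over $\Q(\lambda)$ if $\varepsilon=2$, and rank zero if $\varepsilon=-1$.
\end{lem}

\begin{proof}
We have $\Q(\lambda)=\Q(v,\sqrt{4v+1})$ and $F=q(v)$. By (a) and (b), the rank is the sum of the multiplicities of $B_\kappa$ in the Jacobians of
\[
G_\varepsilon:\ w^2=\varepsilon v\,q(v)
\qquad\text{and}\qquad
H_\varepsilon:\ w^2=\varepsilon v(4v+1)\,q(v).
\]
Modulo $7$, we have $q(v)\equiv v^3+6v^2+3v+1$, whose values at $v=0,1,\dots,6$ are
\[
1,\ 4,\ 4,\ 0,\ 5,\ 4,\ 3.
\]
The discriminant $-1152\kappa^2$ of $q$ is a unit at $7$, and $q$ does not vanish modulo $7$ at $0$ or at $-1/4\equiv5$. Hence $B_\kappa$ and $H_\varepsilon$ have good reduction at $7$. The list of values gives $\#B_\kappa(\F_7)=10$, so the trace of Frobenius of $B_\kappa$ at $7$ is $-2$.

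By \eqref{eq:pq}, $G_\varepsilon$ is isomorphic to $A_\kappa^\varepsilon$. By Proposition \ref{prop:isogeny}, $G_2$ is isogenous to $B_\kappa$, and $G_{-1}$ is isogenous to the twist of $B_\kappa$ by $-2$. Since $-2$ is not a square modulo $7$, this twist has trace $+2$ at $7$ and is not isogenous to $B_\kappa$. Thus $G_2$ contributes one to the rank and $G_{-1}$ contributes zero.

It remains to show that $H_\varepsilon$ contributes zero. Modulo $7$, we have
\[
v(4v+1)q(v)\equiv4v(v^4+v^3+v^2+2).
\]
In the cube of this polynomial, the coefficients of $v^5,v^6,v^{12},v^{13}$ are $5,5,0,6$, respectively. Since $\varepsilon^3\equiv\pm1\pmod7$, the matrix in (c) for $H_\varepsilon$ is $\pm W_0$, where
\[
W_0=\begin{pmatrix}5&5\\6&0\end{pmatrix},\qquad
\det(T-W_0)\equiv T^2+2T+5\pmod7.
\]
Suppose that $B_\kappa$ is an isogeny factor of $\Jac(H_\varepsilon)$. Then $T^2+2T+7$ divides the characteristic polynomial of Frobenius of $\Jac(H_\varepsilon)$ at $7$. By (c), one of $\pm2$ is then an eigenvalue of $W_0$. But $T^2+2T+5$ takes the values $6$ and $5$ modulo $7$ at $T=2$ and $T=-2$, a contradiction.
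\end{proof}

\begin{prop}\label{prop:upper}
For $\kappa=-1125/4$ and $c=2$, the group $B_\kappa^F(L_c)$ has rank at most four.
\end{prop}

\begin{proof}
For $e\in\Q(\lambda)^\times$, let $r(e)$ be the rank of $B_\kappa^{eF}(\Q(\lambda))$. By (a) and \eqref{eq:conic},
\[
\rank B_\kappa^F(L_c)=r(1)+r(2\lambda)+r(2(1-\lambda))+r(-v).
\]
The curve $w^2=F(\lambda)$ has genus two, so $r(1)\leq2$ by (b). By \eqref{eq:symmetry}, the automorphisms $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$ of $\Q(\lambda)$ preserve $F$ modulo squares. The first sends $2\lambda$ to $2(1-\lambda)$, and the second sends $2(1-\lambda)$ to $2v/\lambda^2$. Hence
\[
r(2\lambda)=r(2(1-\lambda))=r(2v).
\]
Lemma \ref{lem:mod7} gives $r(2v)=1$ and $r(-v)=0$, and the assertion follows.
\end{proof}

\subsection{The main theorem and rank frequencies}

\begin{thm}\label{thm:rank_four}
The polynomial $g$ in \eqref{eq:g} is square-free of degree $24$, and $E_1^g(\Q(t))$ has rank four. The Jacobian of $w^2=g(t)$ is isogenous over $\Q$ to the product of four copies of $E_1$ and an abelian variety of dimension $7$.
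\end{thm}

\begin{proof}
Let $\kappa=-1125/4$ and $c=2$. Put
\begin{equation}\label{eq:abn}
a:=1+2t-t^2,\qquad b:=1-2t-t^2,\qquad n:=1+t^2.
\end{equation}
Since $a^2+b^2=2n^2$, the formulae $\alpha=a/n$ and $\beta=b/n$ embed $L_c$ in $\Q(t)$. The function $\lambda=a^2/(2n^2)$ has degree four, so $L_c=\Q(t)$. We have
\[
v=-\frac{a^2b^2}{4n^4},\qquad ab=t^4-6t^2+1,\qquad
4n^4-a^2b^2=(t^4+10t^2+1)(3t^4-2t^2+3).
\]
Substituting in $F=(v+1)^3+\frac{1125}4v^2$, we obtain
\[
64\,n^{12}F=(4n^4-a^2b^2)^3+1125\,(nab)^4,
\]
that is,
\begin{equation}\label{eq:gF}
g=5\,(8n^6)^2F.
\end{equation}
The polynomial $g$ has degree $24$, with leading coefficient $5(27+1125)$. As in the proof of Theorem \ref{thm:criterion}, the function $F$ has $24$ distinct zeros on the $t$-line. None of them is $t=\infty$, where $\lambda=1/2$ and $F=18$. Hence $g$ has $24$ distinct roots and is square-free.

By \eqref{eq:gF} and Proposition \ref{prop:isogeny}, $B_\kappa^F$ is isomorphic to $E_2^g$ over $\Q(t)$, and the latter is isogenous to $E_1^g$ by Lemma \ref{lem:seven}. Its rank is at least four by Propositions \ref{prop:points} and \ref{prop:isogeny}, and at most four by Proposition \ref{prop:upper}. The curve $w^2=g(t)$ has genus $11$, so the assertion on the Jacobian follows from (b).
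\end{proof}

The sieve of Stewart--Top \cite[Theorem 2]{ST95} and Silverman's specialization theorem give the following statement, recorded in \cite[Theorem 5.1(i)]{RS01}. Let $E$ be an elliptic curve over $\Q$, let $h\in\Q[t]$ be square-free and non-constant, and put $r:=\rank E^h(\Q(t))$ and $k:=\lfloor(\deg h+1)/2\rfloor$. Then, for all sufficiently large $X$,
\begin{equation}\label{eq:ST}
N_r(E,X)\gg\frac{X^{1/k}}{(\log X)^2}.
\end{equation}

\begin{cor}\label{cor:count}
Let $E$ be an elliptic curve over $\Q$ that is isogenous over $\Q$ to a quadratic twist of $E_1$. Then $N_4(E,X)\gg X^{1/12}/(\log X)^2$ for all sufficiently large $X$.
\end{cor}

\begin{proof}
Suppose that $E$ is isogenous to $E_1^e$ with $e\in\Q^\times$. Then $E^{eg}$ is isogenous to $E_1^g$ over $\Q(t)$, so it has rank four by Theorem \ref{thm:rank_four}. We apply \eqref{eq:ST} with $h=eg$ and $k=12$.
\end{proof}

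\section{Examples}\label{sec:examples}

In this section, we write the four points of Theorem \ref{thm:rank_four} explicitly and give a numerical instance. We keep the notation \eqref{eq:abn} and put
\[
m:=(t^4+10t^2+1)(3t^4-2t^2+3).
\]

\subsection{The points over $\Q(t)$}
By \eqref{eq:models} and \eqref{eq:gF}, the points $P_1,P_2$ of Proposition \ref{prop:points} become the points
\[
\Bigl(\frac{m}{5n^2a^2},\ \frac1{25n^3a^3}\Bigr),\qquad
\Bigl(\frac{m}{5n^2b^2},\ \frac1{25n^3b^3}\Bigr)
\]
on $g(t)y^2=f_1(x)$. The points $Q_1,Q_2$ become the points
\[
\Bigl(\frac{379n^4-a^2b^2}{5n^4},\ \frac1{25n^6}\Bigr),\qquad
\Bigl(\frac{379a^4+8n^2b^2}{5a^4},\ \frac8{25a^6}\Bigr)
\]
on $g(t)y^2=f_2(x)$. The isogeny of Lemma \ref{lem:seven} maps the first curve to the second by $(x,y)\mapsto(\xi(x),\,\xi'(x)y)$, where V\'elu's formulae give
\[
\xi(x)=\frac{x^7+54x^6+4383x^5+67572x^4+425007x^3+686070x^2+466641x-746496}{(x^3+27x^2+99x+9)^2}.
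\]
The images of the first pair, together with the second pair, generate a subgroup of finite index in $E_2^g(\Q(t))$.

\subsection{A numerical instance}
At $t=2$, we have $(a,b,n,m)=(1,-7,5,2451)$ and
\[
g(2)=82061714880=24^2\cdot142468255.
\]
The first and the last of the four points above specialize to the identities
\[
f_1\Bigl(\frac{2451}{125}\Bigr)=\frac{g(2)}{3125^2},\qquad
f_2\Bigl(\frac{10179}{5}\Bigr)=\Bigl(\frac8{25}\Bigr)^2g(2).
\]
We include these as a check on the formulae. The specialization theorem shows that the four points remain independent for all but finitely many $t\in\Q$; we have not determined the exceptional values.

\end{document}
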